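\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{On a theorem of Bernard, Garnett and Marshall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46J15. Secondary 30H05, 32A65, 46J10.}

\begin{abstract}
In 1976, Marshall \cite{M} showed that the closed unit ball of $H^\infty$ of the disc is the norm-closed convex hull of the inner functions.
Bernard, Garnett and Marshall \cite{BGM} then took up the same question for uniform algebras, where a function is called inner if it is unimodular on the Shilov boundary, and answered it for three algebras of type $H^\infty$.
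As far as we know, it has stayed open for $H^\infty$ of a general Riemann surface and of domains in $\C^n$, including the ball and the polydisc.
On the polydisc, Kon \cite{Kon} proved that the more restrictive class of functions unimodular almost everywhere on the torus does not generate $H^\infty$.
We give an affirmative answer for every complex manifold and, more generally, for every weak-star closed unital subalgebra of $L^\infty(\mu)$ with $\mu$ $\sigma$-finite.
We also show that the approximation theorem of Douglas and Rudin \cite{DR} holds on the Shilov boundary of each of these algebras.
Instead of outer functions and harmonic conjugation, the proof uses a farthest point in $L^2(\mu)$, which solves a boundary value problem with convex fibres, and a rational function that is real on two nested convex curves.
\end{abstract}

\maketitle

\section{Auxiliary lemmas}

Throughout, $\mu$ is a nonzero $\sigma$-finite measure and $A$ is a weak-star closed subalgebra of the complex algebra $L^\infty(\mu)$ that contains the constants.
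Passing to an equivalent measure changes neither $L^\infty(\mu)$ nor its weak-star topology, so we take $\mu$ to be a probability measure.
We write $\|\cdot\|$ for the norm of $A$ and $\|\cdot\|_2$ for that of $L^2(\mu)$.

Let $X$ be the Shilov boundary of $A$.
Since $\|f^2\|=\|f\|^2$ on $A$, the Gelfand transform identifies $A$ isometrically with a closed subalgebra of $C(X)$.
Values, moduli and complex conjugates are taken on $X$ unless $\mu$ is mentioned.
No proper closed subset of $X$ is a boundary for $A$.
Hence, after normalizing and taking a power, for every nonempty open set $W\subset X$ we find $p\in A$ with
\begin{equation}\label{peak}
\|p\|=1 \qquad\text{and}\qquad |p|\leq \tfrac12 \ \text{ on } X\setminus W.
\end{equation}
A function $u\in A$ is \emph{inner} if $|u|=1$ on $X$.
This happens if and only if $\|uf\|=\|f\|$ for all $f\in A$.
Indeed, the latter condition gives $\|u\|=1$, and if $|u|\leq\theta<1$ on a nonempty open set $W$, then the function $p$ in \eqref{peak} has $\|up\|<1$. The other implication is clear.

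\begin{lemma}\label{closed}
Let $W\subset X$ be open and let $D\subset\C$ be a nonempty compact convex set.
If a bounded net $(f_\alpha)$ in $A$ converges weak-star to $f$ and $f_\alpha(W)\subset D$ for every $\alpha$, then $f(W)\subset D$.
\end{lemma}

\begin{proof}
Suppose that $f(x_0)\notin D$ for some $x_0\in W$.
There is a closed disc that contains $D$ and misses $f(x_0)$.
As $A$ contains the constants, an affine change of variable allows us to assume that this is the closed unit disc.
Then $W'=\{x\in W:|f(x)|>1\}$ is open and nonempty.
Take $p$ as in \eqref{peak} for $W'$, and take $N\geq1$ with $2^{-N}\sup_\alpha\|f_\alpha\|\leq1$.
Considering $W'$ and $X\setminus W'$ separately, we see that $\|p^Nf_\alpha\|\leq1$ for all $\alpha$.

Multiplication by $p^N$ is weak-star continuous on $L^\infty(\mu)$, and the unit ball is weak-star closed.
Therefore $\|p^Nf\|\leq1$.
However, $|p|$ takes the value $1$ at some point of $W'$, and at that point $|p^Nf|>1$.
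This is a contradiction.
\end{proof}

We shall use the following theorem of Edelstein \cite{E}: if $K$ is a nonempty closed bounded subset of a uniformly convex Banach space, then the points of the space that have a farthest point in $K$ form a dense set.

\begin{lemma}\label{farthest}
Let $K\subset A$ be nonempty and weak-star compact.
There exist $F\in K$ and $C\geq0$ such that
$$
\|h\|_2^2\leq Cs
$$
whenever $h\in A$, $0\leq s\leq1$, and both functions $(1-s)F\pm h$ belong to $K$.
\end{lemma}

\begin{proof}
The inclusion of $L^\infty(\mu)$ into $L^2(\mu)$ is weak-star to weak continuous.
So $K$ is weakly compact, and hence closed and bounded, in $L^2(\mu)$.
By Edelstein's theorem there are $G\in L^2(\mu)$ and $F\in K$ with
$$
\|H-G\|_2\leq\|F-G\|_2\qquad\text{for all } H\in K.
$$
Applying this to $H=(1-s)F\pm h$ and using the parallelogram law, we get
$$
\|F-G-sF\|_2^2+\|h\|_2^2\leq\|F-G\|_2^2 .
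$$
Thus $\|h\|_2^2\leq 2s\re\langle F-G,F\rangle$, and we may take $C=2\|F-G\|_2\|F\|_2$.
\end{proof}

The next lemma is our basic existence result.
On the disc, equations of this kind are known as nonlinear Riemann--Hilbert problems.
The idea of improving an extremal function by means of a peaking function goes back to Fisher's proof that the Ahlfors function of a plane domain is unimodular on the Shilov boundary \cite{F}.
There the extremal problem is linear. Here it is quadratic, and this makes the geometry of the plane unnecessary.

\begin{lemma}\label{selection}
Let $Y$ be a dense open subset of $X$ and let $\gamma:Y\times\C\to\R$ be continuous.
Suppose that there are constants $c,L,R>0$ such that, for every $x\in Y$,
\begin{enumerate}[\upshape(i)]
\item $\gamma(x,\cdot)$ is convex and $L$-Lipschitz;
\item $\gamma(x,0)\leq-c$;
\item $\gamma(x,w)>0$ whenever $|w|>R$.
\end{enumerate}
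Then there is $F\in A$ such that $\gamma(x,F(x))=0$ for every $x\in Y$.
\end{lemma}

\begin{proof}
Consider the set
$$
K=\{H\in A:\ \gamma(x,H(x))\leq0 \text{ for all } x\in Y\}.
$$
It contains $0$ by (ii).
By (iii) and the density of $Y$, its elements have norm at most $R$.

We first check that $K$ is weak-star closed.
Let $(H_\alpha)$ be a net in $K$ with weak-star limit $H\in A$, and fix $x_0\in Y$ and $\delta>0$.
Since $\gamma$ is continuous and the disc $\{|w|\leq R\}$ is compact, $x_0$ has an open neighbourhood $V\subset Y$ such that
$$
\gamma(x_0,w)\leq\gamma(x,w)+\delta\qquad\text{for } x\in V,\ |w|\leq R.
$$
So every $H_\alpha$ maps $V$ into the compact convex set
$$
D=\{w\in\C:\ |w|\leq R,\ \gamma(x_0,w)\leq\delta\}.
$$
Lemma~\ref{closed} gives $\gamma(x_0,H(x_0))\leq\delta$.
As $x_0$ and $\delta$ were arbitrary, $H\in K$.

Hence $K$ is weak-star compact.
Let $F\in K$ and $C$ be given by Lemma~\ref{farthest}, and suppose that $\gamma(x,F(x))<0$ at some point of $Y$.
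Then there are $\eta\in(0,c]$ and a nonempty open set $W\subset Y$ such that
$$
\gamma(x,F(x))\leq-\eta\qquad\text{for all } x\in W.
$$
Take $p$ as in \eqref{peak} for $W$.
For an integer $N\geq1$, put
$$
s=2^{-N}\qquad\text{and}\qquad h=\frac{\eta}{L}\,p^N .
$$
By (i) and (ii), for every $x\in Y$,
\begin{equation}\label{feasible}
\gamma\bigl(x,(1-s)F(x)\pm h(x)\bigr)\leq(1-s)\gamma(x,F(x))-sc+\eta|p(x)|^N .
\end{equation}
If $x\in W$, the right-hand side of \eqref{feasible} is at most $-(1-s)\eta-s\eta+\eta=0$.
If $x\in Y\setminus W$, it is at most $-sc+\eta s\leq0$.
Therefore $(1-s)F\pm h\in K$, and so
$$
\frac{\eta^2}{L^2}\,\|p^N\|_2^2\leq C\,2^{-N}.
$$
On the other hand, $p$ has norm one in $L^\infty(\mu)$, so $m=\mu(\{|p|>3/4\})$ is positive.
It follows that
$$
\frac{\eta^2}{L^2}\,m\left(\frac{9}{16}\right)^N\leq C\left(\frac12\right)^N\qquad\text{for every } N\geq1 .
$$
This is impossible, because $9/16>1/2$.
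\end{proof}

We record two special cases.
On the disc, (a) is provided by outer functions, and (b) is due to Adamyan, Arov and Krein, who extended a theorem of Nevanlinna (see \cite[Chapter~IV]{G}).
For results on moduli in plane domains, see \cite{F,Gam}.

\begin{lemma}\label{moduli}
The following statements hold.
\begin{enumerate}[\upshape(a)]
\item If $\varphi\in C(X)$ is strictly positive, there is $g\in A$ with $|g|=\varphi$ on $X$.
\item If $\psi\in C(X)$ and $\|\psi\|<1$, there is $F\in A$ with $|\psi+F|=1$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{selection} with $Y=X$, taking $\gamma(x,w)=|w|-\varphi(x)$ for (a) and $\gamma(x,w)=|\psi(x)+w|-1$ for (b).
\end{proof}

Douglas and Rudin \cite{DR} compose an outer function with a map defined on an annulus.
The functions given by Lemma~\ref{selection} need not be invertible in $A$, so that composition is not available.
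We use a rational map instead, at the price of replacing the two circles by convex curves.

\begin{lemma}\label{rational}
There exist polynomials $P,Q$ and compact convex sets $D_0,D_1\subset\C$, each having $0$ as an interior point, such that $Q$ has no zeros on $\partial D_0\cup\partial D_1$, the function $P/Q$ is real on $\partial D_0\cup\partial D_1$, and
$$
\frac PQ<\frac12\ \text{ on } \partial D_0,\qquad \frac PQ>\frac12\ \text{ on } \partial D_1 .
$$
\end{lemma}

\begin{proof}
For $a>0$, let
$$
\Psi_a(z)=z+\frac1{z+a}-\frac{a^2}{z}.
$$
For real $a$, define also
$$
H_0(a,w)=1-\frac1{|w+a|^2}+\frac{a^2}{|w|^2},\qquad
H_1(a,w)=a^2-\frac1{|1+aw|^2}+\frac1{|w|^2}.
$$
A direct computation gives
\begin{equation}\label{rescale}
\Psi_a(a^2w)=\frac1a+a^2w-\frac{w}{1+aw}-\frac1w
\end{equation}
and
\begin{equation}\label{imaginary}
\im\Psi_a(w)=H_0(a,w)\im w,\qquad \im\Psi_a(a^2w)=H_1(a,w)\im w .
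\end{equation}

The functions $H_0$ and $H_1$ are smooth near $\{0\}\times\T$ in $\R\times\C$, and
$$
H_0(0,re^{i\theta})=-H_1(0,re^{i\theta})=1-r^{-2}.
$$
The last expression has a simple zero at $r=1$.
By the implicit function theorem and the compactness of $\T$, for $j=0,1$ there is a smooth function $r_j(a,\theta)$, defined for small $|a|$ and $2\pi$-periodic in $\theta$, with
$$
r_j(0,\theta)=1\qquad\text{and}\qquad H_j\bigl(a,r_j(a,\theta)e^{i\theta}\bigr)=0 .
$$
In particular, $r_j(a,\cdot)\to1$ in the $C^2$ norm as $a\to0$.
So we can fix $a\in(0,1/14)$ such that, for $j=0,1$ and all $\theta$,
$$
\tfrac12<r_j<2\qquad\text{and}\qquad r_j^2+2(\partial_\theta r_j)^2-r_j\,\partial_\theta^2r_j>0 .
$$
The second inequality says that the simple closed curve $\Gamma_j=\{r_j(a,\theta)e^{i\theta}:\theta\in\R\}$ has positive curvature.
Thus $\Gamma_j$ bounds a compact convex set $\Delta_j$ with $0$ in its interior.
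Put
$$
D_0=\Delta_0,\qquad D_1=a^2\Delta_1,\qquad Q(z)=z(z+a),\qquad P=a\Psi_aQ .
$$
Then $P$ is a polynomial.
We have $|z|>1/2>a$ on $\partial D_0$ and $0<|z|<2a^2<a$ on $\partial D_1$, so $Q$ has no zeros on these curves.
By \eqref{imaginary}, $P/Q=a\Psi_a$ is real on both of them.

Finally, if $1/2<|w|<2$, the definition of $\Psi_a$ and \eqref{rescale} give
$$
|\Psi_a(w)|\leq7\qquad\text{and}\qquad\left|\Psi_a(a^2w)-\frac1a\right|\leq7 .
$$
Hence $|P/Q-j|\leq7a<1/2$ on $\partial D_j$ for $j=0,1$.
\end{proof}

Let $\mathcal R$ be the set of all $\rho\in C(X)$ for which there is an inner function $v$ with
$$
v\rho\in A\qquad\text{and}\qquad v\overline\rho\in A .
$$
Products of inner functions are inner, so $\mathcal R$ is a subalgebra of $C(X)$.
It contains the constants and is closed under conjugation.
It also contains each inner function $u$, as we see by taking $v=u$.

For $H^\infty$ of a plane domain, the disconnectedness statement in the next lemma is due to Gamelin \cite{Gam}.

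\begin{lemma}\label{dense}
The algebra $\mathcal R$ is dense in $C(X)$, and $X$ is totally disconnected.
\end{lemma}

\begin{proof}
Let $x_0,x_1$ be distinct points of $X$.
Choose an open set $U$ with $x_1\in U$ and $x_0\notin\overline U$.
The open set $Y=U\cup(X\setminus\overline U)$ is dense in $X$.
Take $P,Q,D_0,D_1$ from Lemma~\ref{rational}, and let $m_j$ be the Minkowski functional of $D_j$.
The function
$$
\gamma(x,w)=\begin{cases}
m_1(w)-1 & \text{if } x\in U,\\
m_0(w)-1 & \text{if } x\in X\setminus\overline U
\end{cases}
$$
satisfies the hypotheses of Lemma~\ref{selection}.
So there is $F\in A$ with
$$
F(U)\subset\partial D_1\qquad\text{and}\qquad F(X\setminus\overline U)\subset\partial D_0 .
$$
By continuity, $F(X)\subset\partial D_0\cup\partial D_1$.
The two curves are disjoint by Lemma~\ref{rational}.
Thus $F^{-1}(\partial D_1)$ is a clopen set that contains $x_1$ and misses $x_0$, and $X$ is totally disconnected.

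The function $Q(F)\in A$ has no zeros on $X$.
Therefore
$$
\rho=\frac{P(F)}{Q(F)}
$$
is a real continuous function on $X$, and $\rho(x_0)<1/2<\rho(x_1)$.
By Lemma~\ref{moduli}(a), there is $g\in A$ with $|g|=1/|Q(F)|$.
Then $v=gQ(F)$ is inner, and
$$
v\overline\rho=v\rho=gP(F)\in A .
$$
Hence $\rho\in\mathcal R$.
So $\mathcal R$ separates the points of $X$, and it is dense by the Stone--Weierstrass theorem.
\end{proof}

The proof of the last lemma is Marshall's argument from \cite{M}, with Lemmas~\ref{moduli} and~\ref{dense} in place of the function theory of the disc.

\begin{lemma}\label{marshall}
The set $A\cap\mathcal R$ is norm dense in $A$.
\end{lemma}

\begin{proof}
Let $f\in A$ and $\varepsilon>0$.
By Lemma~\ref{dense}, there is $\rho\in\mathcal R$ with $\|f-\rho\|<\varepsilon$.
By Lemma~\ref{moduli}(b), there is $F\in A$ such that
$$
\omega=\frac{f-\rho}{\varepsilon}+F
$$
is unimodular on $X$.
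Choose an inner function $v$ with $v\rho\in A$.
Then $v\omega$ belongs to $A$ and is unimodular, so it is inner.
Consequently $\omega=(v\omega)\overline v\in\mathcal R$.
The function
$$
k=f+\varepsilon F=\rho+\varepsilon\omega
$$
therefore lies in $A\cap\mathcal R$, and $\|k-f\|\leq\|\rho-f\|+\varepsilon<2\varepsilon$.
\end{proof}

\section*{Main result}

\begin{theorem}\label{main}
Let $\mu$ be a nonzero $\sigma$-finite measure, let $A$ be a weak-star closed subalgebra of $L^\infty(\mu)$ containing the constants, and let $X$ be its Shilov boundary.
\begin{enumerate}[\upshape(a)]
\item The closed unit ball of $A$ is the norm-closed convex hull of the inner functions.
More precisely, if $f\in A$, $\|f\|<r<1$ and $n\geq2$, then there are inner functions $u_1,\dots,u_n$ with
$$
\left\|f-\frac{u_1+\dots+u_n}{n}\right\|<r^{n-1}.
$$
\item Every continuous function from $X$ to $\T$ is a uniform limit on $X$ of quotients of inner functions.
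\end{enumerate}
In particular, {\upshape(a)} and {\upshape(b)} hold for $H^\infty(M)$, where $M$ is any second countable complex manifold.
\end{theorem}

\begin{proof}
(a) We use Bernard's M\"obius averaging trick (see \cite{M,BGM}).
Fix $f$, $r$ and $n$ as in the statement.
Since $\|f\|^{n-1}<r^{n-1}$, Lemma~\ref{marshall} gives $k\in A\cap\mathcal R$ with
\begin{equation}\label{choicek}
\|k-f\|+\|k\|^{n-1}<r^{n-1}.
\end{equation}
In particular, $\|k\|<1$.
Let $v$ be an inner function with $v\overline k\in A$.
For $\lambda\in\T$ we have $\|\lambda v\overline k\|<1$, so $1+\lambda v\overline k$ is invertible in $A$.
Hence
$$
w_\lambda=\frac{k+\lambda v}{1+\lambda v\overline k}
$$
belongs to $A$.
On $X$ we have $|1+\lambda v\overline k|=|\overline{\lambda v}+\overline k|=|\lambda v+k|$, so $w_\lambda$ is inner.
Moreover,
$$
w_\lambda-k=\frac{\lambda v\,(1-|k|^2)}{1+\lambda v\overline k}
=(1-|k|^2)\sum_{m=1}^\infty\lambda^mv^m(-\overline k)^{m-1},
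$$
and the series converges uniformly on $X$.

Let $u_1,\dots,u_n$ be the functions $w_\lambda$ with $\lambda^n=1$.
When we average over these $\lambda$, only the terms in which $n$ divides $m$ remain.
As $n\geq2$, we obtain at every point of $X$
$$
\left|\frac{u_1+\dots+u_n}{n}-k\right|\leq\frac{1-|k|^2}{1-|k|^n}\,|k|^{n-1}\leq\|k\|^{n-1}.
$$
Together with \eqref{choicek}, this is the required estimate.
Letting $n\to\infty$, we see that the closed convex hull of the inner functions contains the open unit ball.
It therefore equals the closed unit ball.

\medskip

(b) Let $\psi:X\to\T$ be continuous and let $\varepsilon>0$.
By Lemma~\ref{dense}, the compact space $X$ has a finite partition into clopen sets on each of which $\psi$ oscillates by less than $\varepsilon$.
So there is a locally constant function $\chi:X\to\T$ with $\|\chi^2-\psi\|<\varepsilon$.
Since $\chi^2=\chi/\overline\chi$, the same lemma provides $\rho\in\mathcal R$ so close to $\chi$ that $\rho$ has no zeros and
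$$
\left\|\frac{\rho}{\overline\rho}-\chi^2\right\|<\varepsilon .
$$
Take an inner function $v$ with $v\rho,\,v\overline\rho\in A$.
By Lemma~\ref{moduli}(a), take $g\in A$ with $|g|=1/|\rho|$.
Then $u=gv\rho$ and $u'=gv\overline\rho$ are inner, and
$$
\left\|\frac{u}{u'}-\psi\right\|=\left\|\frac{\rho}{\overline\rho}-\psi\right\|<2\varepsilon .
$$

\medskip

It remains to treat $H^\infty(M)$.
Let $(z_j)$ be a dense sequence in $M$.
The map $f\mapsto(f(z_j))_j$ is an isometric unital homomorphism of $H^\infty(M)$ into $\ell_\infty$, which is $L^\infty$ of the counting measure on $\mathbb N$.
By Montel's theorem, the image of the closed unit ball is compact for coordinatewise convergence, that is, weak-star compact.
By the Krein--\v{S}mulian theorem, the image of $H^\infty(M)$ is weak-star closed.
Statements (a) and (b) are invariant under isometric algebra isomorphisms, so they hold for $H^\infty(M)$.
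\end{proof}

For the disc, $X$ is the maximal ideal space of $L^\infty(\T)$ and inner functions have their classical meaning, so Theorem~\ref{main} recovers the inner function statements of \cite{M} and \cite{DR}.
For the polydisc $\D^n$ with $n\geq2$, Range \cite{R} showed that a nowhere dense part of the maximal ideal space of $L^\infty(\T^n)$ already gives a boundary for $H^\infty(\D^n)$.
The functions of $H^\infty(\D^n)$ that are unimodular almost everywhere on $\T^n$ are inner in the sense used here, but by \cite{Kon} they generate a proper closed subalgebra.
Hence unimodularity on the Shilov boundary cannot be replaced in Theorem~\ref{main} by unimodularity $\mu$-almost everywhere.

\begin{thebibliography}{9}

\bibitem{BGM} \textsc{A. Bernard, J.~B. Garnett and D.~E. Marshall}, \textit{Algebras generated by inner functions}, J. Functional Analysis \textbf{25} (1977), no.~3, 275--285.

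\bibitem{DR} \textsc{R.~G. Douglas and W. Rudin}, \textit{Approximation by inner functions}, Pacific J. Math. \textbf{31} (1969), 313--320.

\bibitem{E} \textsc{M. Edelstein}, \textit{Farthest points of sets in uniformly convex Banach spaces}, Israel J. Math. \textbf{4} (1966), 171--176.

\bibitem{F} \textsc{S.~D. Fisher}, \textit{The moduli of extremal functions}, Michigan Math. J. \textbf{19} (1972), 179--183.

\bibitem{Gam} \textsc{T.~W. Gamelin}, \textit{The Shilov boundary of $H^\infty(U)$}, Amer. J. Math. \textbf{96} (1974), 79--103.

\bibitem{G} \textsc{J.~B. Garnett}, \textit{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{Kon} \textsc{S.~H. Kon}, \textit{Inner functions on the polydisc}, Proc. Amer. Math. Soc. \textbf{73} (1979), 338--340.

\bibitem{M} \textsc{D.~E. Marshall}, \textit{Blaschke products generate $H^\infty$}, Bull. Amer. Math. Soc. \textbf{82} (1976), no.~3, 494--496.

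\bibitem{R} \textsc{R.~M. Range}, \textit{A small boundary for $H^\infty$ on the polydisc}, Proc. Amer. Math. Soc. \textbf{32} (1972), 253--255.

\end{thebibliography}
\end{document}
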